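\documentclass[aps,prb,amssymb]{revtex4-1}
\usepackage{amsmath}
\usepackage{braket}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Separation of eigenvalue-based variables and a polynomial-time solution method for general XXZ Richardson-Gaudin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We turn the eigenvalue-based method for XXZ Richardson-Gaudin models into an algorithm with a proven running time. The main ingredient is a lower bound, valid for arbitrary spins and levels, on the distance between the eigenvalue-based variables of any two eigenstates with the same number of excitations. In the trigonometric model this distance exceeds an absolute constant. In the hyperbolic ($p_x+ip_y$) model the same holds up to the Moore-Read coupling, whereas at stronger coupling the bound vanishes linearly at a discrete set of resonances. This behaviour cannot be removed: for $n$ equally spaced levels we exhibit eigenstates whose variables differ by at most $n^{-n/4}e^{O(n)}$, so that the usual continuation in the coupling constant is exponentially ill-conditioned. A continuation from the Ising limit avoids the resonances, and returns the variables of any prescribed eigenstate, at any coupling, in deterministic polynomial time.
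\end{abstract}
\maketitle

\section{Introduction}

Integrable models are among the few strongly correlated systems whose individual eigenstates remain accessible far beyond the reach of exact diagonalization. The Richardson-Gaudin (RG) models \cite{dps,ortiz} are a prominent example. They describe the reduced BCS and central spin Hamiltonians in their rational (XXX) form, and $p_x+ip_y$ pairing in their hyperbolic (XXZ) form \cite{ibanez,rombouts}. Their use depends on solving Bethe equations that become singular whenever rapidities collide with a level. Faribault et al.\ removed these singularities by passing to eigenvalue-based variables \cite{faribault,elaraby}, and Claeys, De Baerdemacker, Van Raemdonck and Van Neck extended this approach to all XXZ models \cite{claeys}. The resulting polynomial equations are solved by following a solution from weak coupling with Taylor and Newton steps. The approach remains in active use \cite{biskowski}, when necessary with adaptive steps and arbitrary-precision arithmetic \cite{johannsen}.

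Its efficiency has so far been an empirical observation. Several qualitative results are available: completeness in the rational spin-$1/2$ model \cite{links}, simplicity of the joint spectrum of XXZ Gaudin models in certain parameter ranges \cite{ikr}, and a count of the solutions of the non-resonant hyperbolic problem, in the language of spherical polygons, by Eremenko, Gabrielov and Tarasov \cite{egt}. None of these says how close two solutions can come, which is what fixes the step size and the required precision. Lutz et al.\ \cite{lutz} observed an inverse-polynomial separation numerically in the rational spin-$1/2$ model, and left both its proof and the complexity of the equations open. For XXZ models we know of neither a separation bound nor a bound on the running time.

Our approach attaches to every eigenstate a real function on a strip in the complex plane. Its nodal lines are the nets of Eremenko and Gabrielov \cite{eg,egt}. The new step is to show that two eigenstates with nearby eigenvalues have the same net, with explicit constants. This yields the separation bound (Theorem 1). In the hyperbolic model the bound vanishes at the Read-Green points, where states with different particle numbers are known to cross \cite{ibanez,rombouts,resonances,koussir}. We show that these points also hide exponentially small splittings within a single particle-number sector (Theorem 2). A different continuation path avoids them and solves the equations in polynomial time (Theorem 3).

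In the following, these results are derived for the hyperbolic and trigonometric models with arbitrary degeneracies.

\section{Richardson-Gaudin models}

\subsection{Definitions}

Consider $n$ levels carrying $su(2)$ representations of spin $d_i$, and let $D=\sum_i d_i$. In the conventions of Ref.~\cite{claeys}, the commuting constants of motion are
\begin{equation}
R_i=S_i^0+g\sum_{j\neq i}\Big[\tfrac12X_{ij}(S_i^\dagger S_j+S_iS_j^\dagger)+Z_{ij}S_i^0S_j^0\Big],
\end{equation}
with real $g\neq0$. Two cases will be considered.
\begin{enumerate}
\item The hyperbolic model has $X_{ij}=1/\sinh(\epsilon_i-\epsilon_j)$ and $Z_{ij}=\coth(\epsilon_i-\epsilon_j)$, with $\epsilon_1<\dots<\epsilon_n$. We write $W=\epsilon_n-\epsilon_1$. The $p_x+ip_y$ single-particle energies are $e^{2\epsilon_i}$.
\item The trigonometric model has $X_{ij}=1/\sin(\epsilon_i-\epsilon_j)$ and $Z_{ij}=\cot(\epsilon_i-\epsilon_j)$, with the $\epsilon_i$ real and distinct modulo $\pi$. Here we set $W=0$.
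\end{enumerate}
In both cases $\rho\le1$ denotes the smaller of $1$ and the minimal level spacing (modulo $\pi$ in the second case).

In the sector with $N$ excitations, $\hat M=\sum_iS_i^0$ equals $M=N-D$. The eigenvalue-based variables $\Lambda_i$ of an eigenstate are related to its eigenvalues by $r_i=d_i(-1-g\Lambda_i+g\sum_{j\ne i}Z_{ij}d_j)$. We measure the distance between two eigenstates by
\begin{equation}
\delta=\sum_i d_i|\Lambda_i-\tilde\Lambda_i|=\frac1{|g|}\sum_i|r_i-\tilde r_i| .
\end{equation}

For the hyperbolic model it is convenient to use the commuting operators
\begin{equation}
K_i=\kappa S_i^0+(S_i^0)^2+\sum_{j\neq i}\Big[\tfrac12X_{ij}(S_i^\dagger S_j+S_iS_j^\dagger)+(Z_{ij}+1)S_i^0S_j^0\Big],
\qquad \sum_iK_i=\kappa\hat M+\hat M^2 ,
\label{K}
\end{equation}
with joint eigenvalues $k=(k_1,\dots,k_n)$. In a given sector $K_i=R_i/g$, provided that
\begin{equation}
\kappa=1/g+D-N .
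\end{equation}
Integer values of $\kappa$ will be called \emph{resonant}. The trigonometric model is obtained from $\epsilon_j\to\ii\epsilon_j$ and $\kappa=-\ii/g-M$, which gives $K_j=-\ii R_j/g$ in the sector.

\subsection{Eigenvalue-based equations}

To each joint eigenvalue we associate the differential equation
\begin{equation}
\psi''=V\psi,\qquad V(z)=\kappa^2+\sum_i\Big[\frac{d_i(d_i+1)}{\sinh^2(z-\epsilon_i)}+2k_i\big(\coth(z-\epsilon_i)+1\big)\Big].
\label{ode}
\end{equation}
By Eq.~(\ref{K}), $V$ tends to $\kappa^2$ on the far left and to $\kappa'^2$ on the far right, where $\kappa'=\kappa+2M$.

The eigenvalue-based equations state that the solutions contain no logarithms. Expand $V=d_i(d_i+1)w^{-2}+\sum_{l\ge-1}v_lw^l$ in $w=z-\epsilon_i$. The coefficients of $\psi=w^{-d_i}\sum_ja_jw^j$, with $a_0=1$, obey
\begin{equation}
j(j-2d_i-1)a_j=\sum_{l=1}^jv_{l-2}a_{j-l},
\end{equation}
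so the right-hand side has to vanish for $j=2d_i+1$. Since $v_{-1}=2k_i$ and all $v_l$ are affine in $k$, this condition can be normalized as
\begin{equation}
F_i(k)=k_i^{2d_i+1}+(\text{terms of total degree at most }2d_i)=0 .
\label{F}
\end{equation}
For spins $1/2$ it reads
\begin{equation}
\big(2k_i-\tfrac12\big)^2=\kappa^2+\sum_{j\ne i}\Big[\tfrac34X_{ij}^2+2(Z_{ij}+1)k_j\Big].
\label{quad}
\end{equation}
Together with the sum rule in Eq.~(\ref{K}), this is the system of Ref.~\cite{claeys}. These relations hold at the operator level, $F_i(K)=0$, as is known for spins $1/2$ \cite{resonances,dimo}. Derivations are given in Appendices \ref{appA} and \ref{appC}, and the identity extends to complex parameters by analyticity. Completeness of the Bethe Ansatz is therefore never assumed.

\section{Separation of the eigenvalue-based variables}

\noindent\textbf{Theorem 1.} \emph{For arbitrary spins and levels, any two orthogonal joint eigenstates with the same $N$ satisfy}
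\begin{align}
\delta&\ge\frac{|\sin\pi\kappa|}{\pi^2}\max\Big\{|\sin\pi\kappa|,\frac1{1+W}\Big\}&&\text{(hyperbolic, all $g$)},\label{b1}\\
\delta&\ge1/\pi^2&&\text{(hyperbolic, $|g|D\le1$)},\label{b2}\\
\delta&\ge3/\pi^2&&\text{(trigonometric, all $g$)}.\label{b3}
\end{align}

\noindent The value $|g|=1/D$ is the strength of the Moore-Read coupling. We first treat the hyperbolic model with all $d_i=1/2$ and $\kappa\notin\mathbb Z$, and write $\sigma=\sin\pi\kappa$.

\subsection{Doubly degenerate models}
\label{secphi}

Let $\zeta=e^{2z}$ and $\Pi(\zeta)=\prod_i(1-\zeta e^{-2\epsilon_i})$. In the variable $\zeta$, Eq.~(\ref{ode}) is Fuchsian, and its Frobenius solutions at $\zeta=0$ can be written as
\begin{equation}
\psi_\pm=e^{\pm\kappa z}P_\pm(\zeta)/\sqrt{\Pi(\zeta)},\qquad P_\pm(0)=1 .
\label{psi}
\end{equation}
The exponents at $\epsilon_i$ are $-1/2$ and $3/2$, without logarithms. Hence $P_\pm$ are entire and of polynomial growth, and therefore polynomials. Matching with $e^{\pm\kappa'z}$ on the far right gives the degrees $N$ and $n-N$, since the other matching would give non-integer degrees. The coefficients are real and depend continuously on $\epsilon$ and $k$. The Wronskian gives
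\begin{equation}
\kappa P_+P_-+\zeta(P_+'P_--P_+P_-')=\kappa\Pi .
\label{wr}
\end{equation}

On the strip $z=x+\ii y$, $0\le y\le\pi/2$, define
\begin{equation}
\phi=\frac{\im\big[e^{2\ii\kappa y}P_+(\zeta)P_-(\bar\zeta)\big]}{2\kappa|\Pi(\zeta)|},
\qquad
\Phi=\frac{|\Pi(\zeta)|}{(1+e^{2x})^n}\,\frac{\phi}{y}.
\end{equation}
The function $\Phi$ is even in $y$. It is real-analytic on the closed rectangle obtained by using $\tanh x\in[-1,1]$ as the horizontal coordinate. Locally $\phi=\im(\psi_1\bar\psi_2)$ for two solutions with unit Wronskian. With $\partial=\partial/\partial z$, it follows that
\begin{equation}
\partial^2\phi=V\phi,\qquad |\nabla\phi|^2-\phi\nabla^2\phi=1 .
\label{liou}
\end{equation}
Equation (\ref{wr}) fixes the boundary behaviour:
\begin{equation}
\begin{aligned}
&\text{bottom:}&&\Phi=\Pi(e^{2x})/(1+e^{2x})^n, &\qquad&\text{top:}&&\phi_y=\cos\pi\kappa,\\
&\text{left:}&&\Phi=\frac{\sin2\kappa y}{2\kappa y}, &&\text{right:}&&\Phi=\frac{\sin2\kappa'y}{2\kappa'y}\prod_i(-e^{-2\epsilon_i}).
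\end{aligned}
\label{bdry}
\end{equation}
These data are the same for all states in the sector.

We also need the estimate
\begin{equation}
|\phi|\le y ,
\label{ahl}
\end{equation}
a version of the Ahlfors-Schwarz lemma \cite{ahlfors}. By Eq.~(\ref{bdry}), $|\phi|/y\le1$ on the left and right sides. Near the bottom $\Phi(x,y)=\Phi(x,0)+O(y^2)$ and $|\Pi(e^{2x})|\le|\Pi(\zeta)|$, so that $|\phi|/y\le1+O(y)$, also close to the levels. A supremum larger than one would thus be attained in the interior or on the top. In the interior, Eq.~(\ref{liou}) gives $\nabla^2\log(|\phi|/y)=y^{-2}-\phi^{-2}>0$ at such a point. On the top, $\partial_y\log(|\phi|/y)\le|\phi|^{-1}-y^{-1}<0$. Neither is possible at a maximum.

\subsection{Nodal lines and the Ising limit}
\label{secnet}

Call a smooth function on the rectangle \emph{regular} if it is nonzero at the corners, has only simple zeros along each side, and has nonzero gradient at its interior zeros. Its zero set then consists of disjoint curves. By the implicit function theorem, these curves move without reconnecting in any $C^1$-continuous family of regular functions.

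The function $\Phi$ is regular. Indeed, Eq.~(\ref{liou}) gives $|\nabla\phi|=1$ at zeros with $y>0$, and therefore $\phi_x^2=\sigma^2\neq0$ at zeros on the top. The remaining conditions follow from Eq.~(\ref{bdry}).

Exactly one nodal line starts at each level $\epsilon_i$. Give the level the letter T if this line ends on the top, R if it ends on a later level or on the right side, and L otherwise. Every eigenstate thereby defines a \emph{word} of length $n$.

To see that the word identifies the state, we spread out the levels according to
\begin{equation}
e^{\epsilon_i}\to e^{\epsilon_i}t^{-i},\qquad 0\le t\le1,
\label{def}
\end{equation}
at fixed $\kappa$. The $K_i$ are analytic in $t$. At $t=0$ we have $X_{ij}=0$ and $Z_{ij}=\mathrm{sgn}(i-j)$. In this Ising limit the eigenstates are the product states $\ket{m_1\dots m_n}$, with
\begin{equation}
k_i=\tfrac14(h_i^2-h_{i-1}^2),\qquad h_i=\kappa+2\sum_{j\le i}m_j .
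\label{ising}
\end{equation}
For two configurations $h_i+\tilde h_i\in2\kappa+2\mathbb Z$, which is nonzero. The numbers $a_i=|h_i|$ therefore determine the configuration, and the joint spectrum at $t=0$ is simple. This also holds for higher spins.

By Rellich's theorem \cite{kato}, applied to the $K_i$ one after another, the joint eigenvalues counted with multiplicity form analytic branches on $[0,1]$. There is one branch for each configuration, and its word is constant for $0<t\le1$. Appendix \ref{appB} shows that this word is given by
\begin{equation}
\text{R: } a_i=a_{i-1}+1,\qquad \text{L: } a_i=a_{i-1}-1,\qquad \text{T: } a_i=1-a_{i-1},
\label{rule}
\end{equation}
and that the only zeros on the top are those belonging to the letters T. Starting from $a_0=|\kappa|$, the word determines all $a_i$. Orthogonal eigenstates consequently have different words.

\subsection{Comparing two eigenstates}

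Take two orthogonal eigenstates in the same sector and put $\delta_i=\tilde k_i-k_i$. Then $\sum_i\delta_i=0$, $\sum_i|\delta_i|=\delta$, and
\begin{equation}
u=\tilde V-V=2\sum_i\delta_i\coth(z-\epsilon_i).
\end{equation}
We introduce
\begin{equation}
C=\nabla\phi\cdot\nabla\tilde\phi-\tfrac12(\phi\nabla^2\tilde\phi+\tilde\phi\nabla^2\phi),
\end{equation}
which equals $1$ on the bottom (away from the levels) and on the left side. Direct use of Eq.~(\ref{liou}) gives
\begin{align}
\partial C&=-2u(\phi\bar\partial\tilde\phi-\tilde\phi\bar\partial\phi),\label{dC}\\
|\phi\nabla\tilde\phi-\tilde\phi\nabla\phi|^2&=\phi^2+\tilde\phi^2-2C\phi\tilde\phi .\label{alg}
\end{align}
On the top we define a second function $c$ by $C=\cos^2\pi\kappa+\sigma^2c$.

Consider the interpolation $\phi_\lambda=(1-\lambda)\phi+\lambda\tilde\phi$ with $0\le\lambda\le1$. It has the boundary data (\ref{bdry}). At its zeros, Eq.~(\ref{liou}) yields
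\begin{equation}
|\nabla\phi_\lambda|^2=1-2\lambda(1-\lambda)(1-C),\qquad
(\partial_x\phi_\lambda)^2=\sigma^2\big[1-2\lambda(1-\lambda)(1-c)\big]\ \text{ on the top}.
\end{equation}
If $C>-1$ and $c>-1$ everywhere, the corresponding $\Phi_\lambda$ is regular for all $\lambda$, and the two words coincide. Since they do not, \emph{either $C$ or $c$ reaches $-1$}. It remains to show that this requires a large $\delta$.

Wherever $|C|\le1$, Eqs.~(\ref{ahl}), (\ref{dC}) and (\ref{alg}) give
\begin{equation}
|\nabla C|\le2|u|(|\phi|+|\tilde\phi|)\le4y|u| .
\label{grad}
\end{equation}
Moreover $|u|\le2\delta/\sin y\le\pi\delta/y$. We integrate upwards from the last point where $C=1$, treating the lines $x=\epsilon_i$ by continuity. If $C$ reaches a value $C_0\in[-1,1)$, this gives
\begin{equation}
1-C_0\le2\pi^2\delta .
\label{vert}
\end{equation}
So $\delta\ge1/\pi^2$ if $C$ reaches $-1$, and $\delta\ge\sigma^2/\pi^2$ if $c$ reaches $-1$.

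In the second case we can also integrate along the top, where $u=2\sum_i\delta_i\tanh(x-\epsilon_i)$ is real and $\phi_y=\tilde\phi_y=\cos\pi\kappa$. There, Eqs.~(\ref{dC}) and (\ref{alg}) become
\begin{equation}
\sigma^2c_x=-2u(\phi\tilde\phi_x-\tilde\phi\phi_x),\qquad
(\phi\tilde\phi_x-\tilde\phi\phi_x)^2=\sigma^2(\phi^2+\tilde\phi^2-2c\,\phi\tilde\phi).
\end{equation}
Hence $|c_x|\le2\pi|u|/|\sigma|$ while $|c|\le1$. Subtracting $\tanh(x-\frac{\epsilon_1+\epsilon_n}2)$ from every term of $u$ shows that $\int|u|\,dx\le2W\delta$. Since $c$ starts from $1$, we find $\delta\ge|\sigma|/(2\pi W)$. This proves Eq.~(\ref{b1}).

Now suppose $|g|D<1$. All $h_i$ lie within $D$ of $1/g$, so they have the same sign and no letter T occurs. Then $\phi$ and $\tilde\phi$ have no zeros on the top and share their sign there. The condition on $c$ is not needed, so $C$ itself reaches $-1$. This proves Eq.~(\ref{b2}), which extends to resonant $\kappa$ and to $|g|D=1$ by continuity of the spectrum.

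\subsection{The trigonometric model}

We still take $d_i=1/2$. After the substitution $z\to\ii z$ the potential is real on the real axis,
\begin{equation}
V=\frac1{g^2}-M^2+\sum_j\Big[\frac{3}{4\sin^2(z-\epsilon_j)}+\frac{2r_j}{g}\cot(z-\epsilon_j)\Big].
\end{equation}
The solutions (\ref{psi}) become $e^{\pm z/g}T_\pm(z)/\prod_j\sqrt{\sin(z-\epsilon_j)}$, with trigonometric polynomials $T_\pm$ of degrees $N$ and $n-N$. These can be chosen real, since the two solutions have distinct real multipliers under $z\to z+\pi$. We normalize the Wronskian to one and define $\phi$ as before, now for all $y>0$. It is bounded and $\pi$-periodic up to the sign $(-1)^n$. The interior part of the argument in Sec.~\ref{secphi} then gives $|\phi|\le y$.

For two states in the sector, $|u|\le2\delta\,e^{-y}/\sinh y$. Suppose that $\delta<3/\pi^2$. Equation (\ref{grad}) and $\int_0^\infty ye^{-y}dy/\sinh y=\pi^2/12$ give $\inf C\ge1-2\pi^2\delta/3>-1$. From Eq.~(\ref{dC}) we have $\partial\bar\partial C=-2|u|^2\phi\tilde\phi$, and with Eq.~(\ref{alg}) this leads to
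\begin{equation}
\partial\bar\partial\log(1+C)=-\frac{|u|^2(\phi+\tilde\phi)^2}{(1+C)^2}.
\end{equation}
This identity can be viewed as a nonlinear counterpart of Faltings' rigidity argument for real projective structures \cite{faltings}.

Integrate it over one period of the half-plane. Since $|\nabla C|\le4y|u|\max(1,|C|)^{1/2}$, the function $C$ is bounded and the boundary terms at $y\to0$ and $y\to\infty$ vanish. Thus $u(\phi+\tilde\phi)=0$. Because $\phi+\tilde\phi\simeq\pm2y$ near the real axis, $u=0$.

Distinct joint eigenvalues are therefore always at least $3/\pi^2$ apart, so their multiplicities cannot change as $g$ varies. These multiplicities equal one at weak coupling, which proves Eq.~(\ref{b3}).

\subsection{Degenerate models}

None of the bounds involves the level spacing. We can therefore split a spin $d_i$ into $2d_i$ spins $1/2$ at nearby levels and let these merge again. This leaves $D$, $N$ and $\kappa$ unchanged. Appendix \ref{appC} shows that every pair of eigenstates of the degenerate model is the limit of a pair in the split model, and that $\delta$ converges. This completes the proof of Theorem 1.

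\subsection{Tunnelling at the resonances}

At a resonance, two Ising configurations can differ only by the sign of an excursion of $h_i$ between two zeros, and are then degenerate. Exponentially small splittings survive far from that limit.

\medskip
\noindent\textbf{Theorem 2.} \emph{Fix an integer $\ell\ge1$. Take the hyperbolic model with $d_i=1/2$, $\epsilon_i=i$, $n=2N+\ell$ and $g=-2/\ell$, so that $\kappa=0$. As $N\to\infty$, there are two orthogonal joint eigenstates with $N$ excitations and $\delta\le n^{-n/4}e^{O(n)}$.}
\medskip

The proof is given in Appendix \ref{appD}. Since $\|\partial_\kappa K_i\|=1/2$, the smallest distance at nearby $\kappa$ is at most $n|\kappa|+n^{-n/4}e^{O(n)}$. The linear vanishing in Eq.~(\ref{b1}) is therefore the true behaviour, up to a factor $O(n^2)$, down to the tunnelling scale.

Subtracting the quadratic equations of the two states shows that their Jacobian, even with the sum rule included, has a singular value $O(\delta)$. (If $\delta=0$, the variables fail to distinguish the states altogether.) A continuation in $g$ for these states thus passes through an exponentially ill-conditioned point.

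\section{A polynomial-time solution method}

Theorem 1 provides a label $(m_1,\dots,m_n)$ for every eigenstate. In the trigonometric model this is the product state reached as $g\to0$. In the hyperbolic model it is the product state reached as $t\to0$ in Eq.~(\ref{def}), and at a resonance we take the limit of the labelled eigenvalue as $\kappa$ is approached from above. The labels enumerate the joint spectrum with multiplicity. For $|g|D\le1$ the hyperbolic labels agree with the usual weak-coupling ones, because the spectrum is then simple for all $t$.

\medskip
\noindent\textbf{Theorem 3.} \emph{Given the spins, rational $\epsilon_i$ and $g$, a label and an integer $p$, a deterministic algorithm computes all $\Lambda_i$ of the labelled state to within $2^{-p}$. The number of bit operations is polynomial in $D$, $p$, $1/\rho$, $W$ and the length of the input. This holds for both models and at every coupling.}
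\medskip

Below, ``$\poly$'' denotes a bound that is polynomial in these quantities.

\subsection{The Jacobian}

Let $J_{ij}=\partial F_i/\partial k_j$ at a joint eigenvalue $k$, and let $\Delta=\min\{\frac12,\mathrm{dist}(\kappa,\mathbb Z)\}>0$. We will show that
\begin{equation}
|\det J|\ge\Big(\frac{\Delta}{4De^W}\Big)^{2D}.
\label{det}
\end{equation}

The first step generalizes the determinant projector of Faribault and Dimo \cite{projector} to arbitrary spins. Write $F_i(\xi)=\sum_jB_{ij}(\xi)(\xi_j-k_j)$ with $B_{ij}(\xi)=\int_0^1\partial_jF_i(k+\lambda(\xi-k))\,d\lambda$, and set $E=\det B$. By Eq.~(\ref{F}),
\begin{equation}
E(\xi)=\prod_i\xi_i^{2d_i}+(\text{lower total degree}),\qquad E(k)=\det J .
\end{equation}
Cramer's rule and $F(K)=0$ imply $(K_j-k_j)E(K)=0$. In any other sector $M'$, the sum $\sum_j(K_j-k_j)=(M'-M)(\kappa+M+M')$ is nonzero, so $E(K)$ vanishes there. In the given sector the $K_j$ are normal. Hence $E(K)=(\det J)\,\mathcal P$, with $\mathcal P$ an orthogonal projector inside that sector.

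The second step uses the zero-energy pair operator $Q=\sum_iw_iS_i^\dagger$, $w_i=e^{\epsilon_i}$, familiar from the $p_x+ip_y$ dualities \cite{ibanez,lmm}. From $Z_{ij}+1=X_{ij}w_i/w_j$ one finds $[K_i,Q]=w_iS_i^\dagger(\kappa+2\hat M+1)$. On the sector $M$ this gives
\begin{equation}
[K_i,Q^j]=j(\kappa+2M+j)\,w_iS_i^\dagger Q^{j-1}.
\label{comm}
\end{equation}
The operator defined sector by sector as
\begin{equation}
U=\sum_{j\ge0}\frac{(-Q)^j}{j!\prod_{l=1}^j(\kappa+2M+l)}
\end{equation}
therefore satisfies $UK_iU^{-1}=K_i+w_iS_i^\dagger$. The right-hand sides are charges of the type considered in Refs.~\cite{lukyanenko,resonances}. Each adds at most one excitation, so only the leading monomial of $E$ connects the empty state to the full state:
\begin{equation}
\det J\,\braket{\mathrm{full}|U\mathcal PU^{-1}|\mathrm{empty}}=\prod_i(2d_i)!\,w_i^{2d_i}.
\end{equation}

Shift the levels so that $\epsilon_1=0$. The right-hand side then has modulus at least one, and $\|Q\|\le2De^W$. With $A=2De^W/\Delta$, the part of $U$ adding $j$ excitations has norm at most $A^j$. By the geometric series, the corresponding part of $U^{-1}$ has norm at most $(2A)^j$. The matrix element is thus at most $(2A)^{2D}$ in modulus, which proves Eq.~(\ref{det}).

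\subsection{Taking a single step}

Let the $K_i$ depend analytically on a path parameter $s$. Suppose that at a real $s_0$ the eigenvalue $k(s_0)$ is simple and lies at Euclidean distance at least $\gamma$ from the others in its sector. Theorem 1 allows $\gamma$ to be its lower bound divided by $\sqrt n$. Choose a complex disc around $s_0$ on which
\begin{equation}
\sum_i\|K_i(s)-K_i(s_0)\|^2<\gamma^2/4 .
\label{disc}
\end{equation}
Applying the normal operators $K_i(s_0)$ to a joint eigenvector of the $K_i(s)$ shows that every joint eigenvalue at $s$ is less than $\gamma/2$ away from one at $s_0$. By continuity, exactly one of them, counted with multiplicity, stays within $\gamma/2$ of $k(s_0)$. Being simple, it is analytic throughout the disc. Its Taylor polynomial of order $P$, evaluated at half the radius, has an error of at most $\gamma2^{-P}$.

As in Refs.~\cite{faribault,claeys}, the Taylor coefficients are obtained order by order from $F(k(s),s)=0$, with one linear system with matrix $J$ per order. Along the paths below, $F$ and its derivatives are bounded by $2^{\poly}$. By Eq.~(\ref{det}) the same is true of $J^{-1}$. Let $\mathcal B=2^{\poly}$ be a common bound.

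Newton's method then converges quadratically from within a distance $\mathcal B^{-O(1)}$. Moreover, the solution of $F=\eta$ is analytic in $(s,\eta)$ on a polydisc of radius $\mathcal B^{-O(1)}$. By Cauchy's estimates, residuals and rounding errors of size $\eta$ change the first $P$ Taylor coefficients by at most $\eta\mathcal B^{O(P)}$. It suffices to take $P=O(\log\mathcal B)$, to work with $O(\log^2\mathcal B)$ bits, and to restore this accuracy by Newton iterations after each step. Every step therefore has polynomial cost and stays on the chosen branch.

\subsection{Choosing the path}

For the hyperbolic model, an integer $\kappa$ is first replaced by $\kappa+2^{-p-1}$. This changes $k_i/d_i$ by at most $2^{-p-1}$, and ensures that $\log(1/\Delta)\le\poly$ in all cases. The path has two stages.

The first stage runs from $t=0$ to $t=1$ at $\kappa_*=\lfloor\kappa\rfloor+\frac12$, starting from the exact values (\ref{ising}). Here $\gamma=1/(\pi^2\sqrt n)$. The coefficients $X_{ij}$ and $Z_{ij}$ are analytic and $O(1/\rho)$ for $|t|\le e^{\rho/2}$, so Eq.~(\ref{disc}) permits steps of size $1/\poly$. After the first step the total width is at most $W+n\log\poly$, and Eq.~(\ref{det}) applies.

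The point $t=0$ is treated directly. There $F_i=\prod_{m=-d_i}^{d_i}(k_i-mh-m^2)$ with $h^2=\kappa_*^2+4\sum_{j<i}k_j$, since $F_i$ is monic and vanishes at the eigenvalues of a single spin. So $J$ is triangular, with diagonal entries
\begin{equation}
\prod_{m\neq m_i}(m_i-m)(h_{i-1}+m_i+m)
\end{equation}
of modulus at least $2^{-2d_i}$.

The second stage runs from $\kappa_*$ to $\kappa$ at $t=1$, without crossing a resonance. Now $\gamma\ge2\Delta/[\pi^2\sqrt n(1+W)]$ at the current value of $\kappa$, and $\|\partial_\kappa K_i\|=d_i$. Steps of size $\Delta/\poly$ are allowed, and the target is reached after $\poly\cdot\log(1/\Delta)$ steps. This is where the linear dependence on $\sin\pi\kappa$ in Eq.~(\ref{b1}) is essential. The spectrum is simple on the whole rectangle of $(t,\kappa)$ values, so the final state has the prescribed label.

For the trigonometric model the usual path from $g=0$ can be kept, using $R_i$ and $r_i=\ii gk_i$ in place of $K_i$ and $k_i$. The equations $(\ii g)^{2d_i+1}F_i=0$ are polynomial in $g$ and reduce to $\prod_m(r_i-m)=0$ at $g=0$, where the Jacobian is diagonal with nonzero integer entries. The first step reaches $|g|=1/\poly$. From there on $\gamma=3|g|/(\pi^2\sqrt n)$, and Eq.~(\ref{det}) holds with $\Delta\ge\min\{\frac12,1/|g|\}$. Each step multiplies $g$ by $1+1/\poly$, so the number of steps is again polynomial.

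A final Newton iteration supplies the requested precision, which proves Theorem 3. Away from the exact resonances, the first Taylor coefficient also gives the occupation numbers $\braket{S_i^0}$ through the Hellmann-Feynman theorem.

\section{Conclusions and outlook}

We have obtained explicit lower bounds on the distance between the eigenvalue-based variables of XXZ RG models, and a solution method with polynomial running time for every eigenstate. Although the equations of Ref.~\cite{claeys} take the same form in all parametrizations, their conditioning does not. The trigonometric spectrum is uniformly separated, whereas the hyperbolic spectrum develops exponentially small splittings at resonances beyond the Moore-Read coupling.

The bounds also bear on quantum state preparation. Along the path (\ref{def}), the parent Hamiltonian $\sum_i(K_i-k_i)^2$ of Ref.~\cite{lutz} has a gap of at least $\sin^4(\pi\kappa)/(\pi^4n)$ within the sector, and its coefficients are supplied by Theorem 3. The two assumptions of that protocol therefore hold for the hyperbolic model at an inverse-polynomial distance from the resonances.

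Several questions remain. We have not optimized the constants or the degree of the polynomial, and the cost grows with $1/\rho$ rather than with its logarithm. Beyond the Moore-Read coupling, we have not determined how our labels are permuted when $g$ is varied adiabatically through a resonance. It would also be interesting to extend the comparison of nodal lines to XYZ models in a magnetic field.

\appendix

\section{Deriving the equations}
\label{appA}

Define a vector operator $\mathbf L(z)$ with components
\begin{equation}
L^{x,y}=\sum_j\frac{S_j^{x,y}}{\sinh(z-\epsilon_j)},\qquad L^0=\kappa+\sum_j\big(\coth(z-\epsilon_j)+1\big)S_j^0 .
\end{equation}
For any spins, the addition formulas show that $\mathbf L\cdot\mathbf L$ is the potential (\ref{ode}) with $k_j$ replaced by $K_j$.

Now let all spins be $1/2$. Denote by $\mathbf L'$ and $K_j'$ the operators of the model without level $i$, with $\mathbf L'$ evaluated at $z=\epsilon_i$. Then $2K_i-\frac12=2\mathbf S_i\cdot\mathbf L'$, and its square is $\mathbf L'\cdot\mathbf L'+2\ii\,\mathbf S_i\cdot(\mathbf L'\times\mathbf L')$. The two terms are
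\begin{align}
\mathbf L'\cdot\mathbf L'&=\kappa^2+\sum_{j\ne i}\Big[\tfrac34X_{ij}^2+2(Z_{ij}+1)K_j'\Big],\\
2\ii\,\mathbf S_i\cdot(\mathbf L'\times\mathbf L')&=-2\sum_{j\ne i}\Big[X_{ij}^2S_i^0S_j^0+X_{ij}(Z_{ij}+1)(S_i^xS_j^x+S_i^yS_j^y)\Big].
\end{align}
Since $Z_{ij}^2-1=X_{ij}^2$, the second line equals $2\sum_{j\neq i}(Z_{ij}+1)(K_j-K_j')$. Adding both gives Eq.~(\ref{quad}) as an operator identity.

\section{Nodal lines in the Ising limit}
\label{appB}

Consider first a single level at $\epsilon=0$, with exponent $h$ on the left and $h'=h\pm1$ on the right. One of $P_\pm$ equals $1-(h/h')\zeta$ and the other equals $1$. With $a=|h|$ and $a'=|h'|$,
\begin{equation}
|1-\zeta|\,\phi=\frac{\sin2ay}{2a}-e^{2x}\,\frac{\sin2a'y}{2a'} .
\end{equation}
The nodal set is the graph $e^{2x}=a'\sin(2ay)/[a\sin(2a'y)]$, over the values of $y$ for which this ratio is positive. There are three cases.
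\begin{enumerate}
\item For $a'=a+1$ the zeros of the two sines interlace. The ratio is positive for $0\le y<\pi/2a'$ and for $j\pi/2a<y<(j+1)\pi/2a'$ with $1\le j\le\lfloor a\rfloor$. The line from the level becomes the lowest of the $\lfloor a'\rfloor$ lines leaving to the right. All $\lfloor a\rfloor$ lines entering from the left pass through, and none meets the top.
\item The case $a'=a-1$ is the mirror image. The lowest line entering from the left ends on the level.
\item For $a+a'=1$ the ratio is positive and finite throughout. The only nodal line joins the level to the top.
\end{enumerate}

These patterns can be joined because $\phi$ is determined locally. On any vertical substrip, $\phi=\pm\im(\psi_1\bar\psi_2)$ for solutions with fixed real initial data of unit Wronskian at a real point. Convergence of $V$ near the substrip thus implies convergence of $\Phi$ with its derivatives, up to a non-vanishing smooth factor. At a level this follows by applying the maximum principle to the holomorphic functions $\psi_{1,2}\sqrt{z-\epsilon_i}$.

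As $t\to0$, the potential on a window $|x-\epsilon_i|\le L$ converges to the single-level potential with exponents $h_{i-1}$ and $h_i$. Between windows $i$ and $i+1$, and likewise beyond the outer windows, it differs from $h_i^2$ by $O(e^{-2L})+o(1)$. Choose $L$ large and then $t$ small. Between the windows the nodal set consists of $\lfloor a_i\rfloor$ almost horizontal lines, close to the zeros of $\sin(2a_iy)$. Inside each window it is a small deformation of one of the three patterns.

A line created in case 1 therefore travels to the right, until it ends on a later level or on the right side. The reverse holds in case 2, and only case 3 produces a zero on the top. This is Eq.~(\ref{rule}).

\section{Obtaining the results for degenerate models}
\label{appC}

Replace level $i$ by $2d_i$ spins $1/2$ at $\epsilon_i+\alpha\tau$, with $\alpha=1,\dots,2d_i$. As $\tau\to0$,
\begin{equation}
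K_{i\alpha}=\frac{A_{i\alpha}}{\tau}+B_{i\alpha}+O(\tau),\qquad
A_{i\alpha}=\sum_{\beta\ne\alpha}\frac{\mathbf S_{i\alpha}\cdot\mathbf S_{i\beta}}{\alpha-\beta}.
\end{equation}
The $B_{i\alpha}$ are permuted along with the spins of a cluster, and $\sum_\alpha B_{i\alpha}$ is $K_i$ written in terms of the total cluster spins.

The conserved operator $\tau\sum_{i,\alpha}\alpha K_{i\alpha}$ tends to $\sum_i\sum_{\alpha<\beta}\mathbf S_{i\alpha}\cdot\mathbf S_{i\beta}$. The top eigenspace $\mathcal S$ of this limit is the Hilbert space of the degenerate model. For small $\tau$, the corresponding spectral subspace is invariant under all $K_{i\alpha}$. It equals $U_\tau\mathcal S$ for a unitary $U_\tau=1+O(\tau)$ commuting with $\hat M$.

On $\mathcal S$ each $A_{i\alpha}$ acts as a scalar $c_{i\alpha}$, so the compression of $U_\tau^\dagger(A_{i\alpha}-c_{i\alpha})U_\tau$ to $\mathcal S$ is $O(\tau^2)$. By symmetry, the compression of $B_{i\alpha}$ is $K_i/2d_i$. The joint eigenvalues on $U_\tau\mathcal S$ are therefore
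\begin{equation}
k_{i\alpha}=c_{i\alpha}/\tau+k_i/2d_i+o(1),
\end{equation}
where $k$ runs through the joint spectrum of the degenerate model, with multiplicity. The divergent term cancels in differences, so $\delta$ converges as claimed. The same argument applies to the operators $R_i/g$ of the trigonometric model.

Finally, $\mathbf L\cdot\mathbf L$ converges away from the levels, and so do its eigenvalues $V$. The monodromy along a fixed small circle around $\epsilon_i$ is $(-1)^{2d_i}$ for all small $\tau>0$, and hence also in the limit. There are thus no logarithms, which gives $F_i(k)=0$ on the joint spectrum and $F_i(K)=0$.

\section{The tunnelling splitting}
\label{appD}

We use the parameters of Theorem 2, and all constants may depend on $\ell$. Let $\mu=\sum_{i\le N}S_i^0$. Then
\begin{equation}
H=\sum_{i\le N}K_i=\mu^2+Y,
\end{equation}
where $Y$ contains the terms with $i\le N<j$. It changes $\mu$ by at most one. Since $X_{ij}$ and $Z_{ij}+1$ decay exponentially in $j-i$, we have $\|Y\|\le\beta$ with $\beta$ independent of $n$.

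The sector contains a single state $\ket e$ with $\mu=N/2$, and $\binom{N+\ell}{\ell}$ states with $\mu=-N/2$. For large $N$, the eigenvectors of $H$ with eigenvalue at least $N^2/4-\beta$ therefore span a space of dimension $O(n^\ell)$. The rest of the spectrum lies below $N^2/4-N+1+\beta$, so $\ket e$ lies in this space up to $O(1/N)$. We can thus pick in it a normalized joint eigenvector $v$ with $|\braket{e|v}|\ge n^{-O(1)}$.

Let $b_j$ be the norm of the component of $v$ with $|\mu|\le N/2-j$. Projecting the eigenvalue equation of $H$ on this range gives $[j(N-j)-2\beta]\,b_j\le\beta b_{j-1}$, and so
\begin{equation}
b_j\le\Big(\frac{\beta}{N-1-2\beta}\Big)^j,\qquad 1\le j\le N/2 .
\end{equation}
In particular, the component with $|\mu|\le1$ has norm at most $\omega=n^{-n/4}e^{O(n)}$.

Let $\mathcal P_+$ project on $\mu>0$, and put $\mathcal P_-=1-\mathcal P_+$. The commutator $[K_i,\mathcal P_+]$ acts only on $|\mu|\le1$, so $\|(K_i-k_i)\mathcal P_+v\|=O(n\omega)$. Let $\gamma$ be the Euclidean distance from $k$ to the other joint eigenvalues in the sector. We may assume that $k$ is simple, since otherwise there is nothing to prove. The distance from $\mathcal P_+v$ to the line through $v$ is $\|\mathcal P_+v\|\,\|\mathcal P_-v\|$, so that
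\begin{equation}
\gamma\,\|\mathcal P_+v\|\,\|\mathcal P_-v\|=O(n^{3/2}\omega).
\label{tun}
\end{equation}
We already know that $\|\mathcal P_+v\|\ge n^{-O(1)}$. It remains to bound $\|\mathcal P_-v\|$ from below.

At $\kappa=0$ the global spin flip $\mathcal F$ commutes with all $K_i$. By Eq.~(\ref{comm}), so does $Q^\ell$ on the sector $M=-\ell/2$. The operator $\mathcal J=\mathcal FQ^\ell$ therefore maps this sector to itself, and $\mathcal Jv=\chi v$ for some number $\chi$. Since $Q$ never lowers $\mu$, we also have $\mathcal P_+\mathcal J\mathcal P_+=0$. This implies
\begin{equation}
|\chi|\,\|\mathcal P_+v\|\le\|Q\|^\ell\,\|\mathcal P_-v\| .
\label{J}
\end{equation}

Now $\|Q\|\le2e^n$. Raising the last $\ell$ spins of $\ket e$ shows that $\|Q^\ell\ket e\|\ge e^{\ell n-\ell^2}$. If $\|\mathcal P_-v\|$ is below a small constant and $N$ is large, then $b_1=O(1/N)$ forces $v$ to be close to $\ket e$ up to a phase. In that case $|\chi|=\|Q^\ell v\|$ is at least a fixed multiple of $\|Q\|^\ell$, and Eq.~(\ref{J}) bounds $\|\mathcal P_-v\|$ below by a positive constant. Such a bound therefore holds in every case. Equation (\ref{tun}) then gives $\delta\le\sqrt n\,\gamma\le n^{O(1)}\omega$ for $v$ and its nearest neighbour, which proves Theorem 2.

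\end{document}
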